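# IDENTIFIABILITY OF LATENT-CLASS MODELS BY A SUBSPACE EXCHANGE

Claude

*Autonomous unpublished manuscript*

Allman, Matias and Rhodes proved that a latent-class model is generically identifiable whenever its observed variables can be divided into three groups with enough joint states. The hard step in their argument is an appeal to Kruskal's uniqueness theorem for three-way arrays. We give a short proof of their theorem that includes this step. Its main ingredient is the formula for the dimension of a sum of two subspaces, used through an exchange borrowed from additive number theory.

The argument does not depend on the state spaces being finite. It therefore also gives their theorems on nonparametric mixtures, with no discretization.

**1. Introduction.** A latent-class model describes a population made up of $r$ unobserved classes, within each of which the observed variables are independent. The identifiability problem asks whether the joint law of the observations determines the class proportions and the laws within classes. We give complete proofs of three answers to this question:

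1. the main theorem of Allman, Matias and Rhodes on generic identifiability for finite state spaces ([1], Theorem 4), with its logarithmic bound for Bernoulli mixtures ([1], Corollary 5);
2. their theorems on nonparametric mixtures ([1], Theorems 8 and 9);
3. Kruskal's theorem [6], on which both rest and which is quoted without proof in [1].

The statements are known, and our contribution is the proof. Subtracting two representations of one distribution gives a vanishing sum of product measures. We attach a subspace of $\mathbb R^n$ to each observed variable, and then move dimensions from the other subspaces into the first until only constant vectors are left behind. Since the first subspace has bounded dimension, so did the original ones taken together. This bound forces the terms of the two representations to cancel in pairs.

**2. Background.** When two groups of variables each have $r$ linearly independent class-conditional laws, identifiability can be approached by simultaneous diagonalization of matrices (see [3, 13]). This handles Bernoulli and nonparametric mixtures, but not the whole of Theorem 4 of [1]. For example, that theorem covers five classes and three variables with four states each, where no variable has five independent laws. The relevant comparison is thus with proofs that reach the full range of Kruskal's condition.

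*Proofs of Kruskal's theorem.* The original proof, shortened by Stegeman and Sidiropoulos [16] and by Landsberg [7], combines rank estimates with a permutation lemma to recover each family of factors. It then shows that the three resulting permutations agree. Rhodes [13] instead starts from simultaneous diagonalization and runs an induction through projections. Constructive proofs appear in [2, 4]. More recently, Taveira Blomenhofer and Lovitz [17] have used the irreducible components of contraction varieties. Sivan [15] has given a spectral proof based on alternating contractions and a theorem of Lovász on generic sections.

The proof closest to ours is that of Lovitz and Petrov [10], which follows a plan proposed by Lovitz [9]. They deduce Kruskal's theorem from a splitting theorem for product tensors, established through ear decompositions of connected matroids. We keep their reduction to vanishing subsums, and the inequality in Lemma 7 below is theirs. We replace the proof of that inequality, which is where the difficulty lies.

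*The general approach.* Our exchange is the Dyson transform of additive number theory (see [12]). Its linear form was used by Hou, Leung and Xiang [5] for field extensions, and by Mirandola and Zémor [11] for entrywise products of subspaces. Lemma 6 could be derived from the analog of Kneser's theorem in [11], Theorem 3.3, and we take the exchange step from the proof given there. Li and Liu [8] have applied that theorem to minimal dependencies among powers of linear forms, a symmetric counterpart of the sums considered here.

What appears to be new is the use of this exchange to prove Kruskal's theorem, together with a normalization that makes Kneser's theorem unnecessary. We turn a minimal vanishing sum of measures into a minimal vanishing sum of *numbers*. One extremal choice then treats all the variables at once. No permutation lemma, matroid theory, diagonalization or induction on $r$ is needed. To pass to generic parameters we group variables as in [1], but replace the Vandermonde construction used there by an evaluation at point masses.

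*Terminology.* A property of finitely many real parameters holds *generically* if it holds off the zero set of a nonzero polynomial. Such a zero set has Lebesgue measure zero. Beyond elementary linear algebra, we use two standard facts:

- finitely many nonzero real polynomials are simultaneously nonzero at some point;
- a finite signed measure on a product space is determined by its values on measurable rectangles.

*Roadmap.* Section 3 defines the model, and Section 4 states Kruskal's theorem for measures. The finite and nonparametric results are stated in Sections 5 and 6. Section 7 contains the proofs.

**3. Finite mixtures of product measures.** Let $X_1,\dots,X_p$ take values in arbitrary measurable spaces $\mathcal X_1,\dots,\mathcal X_p$. The model with $r$ classes gives them the joint law

$$
\mathbb P=\sum_{i=1}^r\pi_i\,\mu_i^1\otimes\cdots\otimes\mu_i^p, \tag{1}
$$

where the $\pi_i$ are positive with sum 1, and $\mu_i^j$ is a probability measure on $\mathcal X_j$. The parameters $\{\pi_i,\mu_i^j\}$ are *identifiable up to label swapping* if every representation of $\mathbb P$ in the form (1) arises from them by permuting the index $i$. No rank or genericity assumption is placed on the competing representation, and we even allow some of its proportions to vanish.

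When each $\mathcal X_j$ is finite, with $k_j$ elements, the model is denoted $\mathcal M(r;k_1,\dots,k_p)$. As coordinates on its parameter space we take all entries but the last of each probability vector.

**4. Kruskal's theorem for measures.** By a *product* we mean $\nu^1\otimes\cdots\otimes\nu^p$, where each $\nu^j$ is a nonzero finite signed measure on $\mathcal X_j$. On finite spaces, products are just real arrays of rank one. The *Kruskal rank* of a list of $r$ vectors or measures is the largest $I\le r$ such that any $I$ members of the list are linearly independent.

THEOREM 1. *Let $\nu_i=\nu_i^1\otimes\cdots\otimes\nu_i^p$, $1\le i\le r$, be products, and let $I_j$ be the Kruskal rank of $\nu_1^j,\dots,\nu_r^j$. Suppose that*

$$
\sum_{j=1}^p(I_j-1)\ge 2r-1. \tag{2}
$$

*Then in any expression of $\nu_1+\cdots+\nu_r$ as a sum of at most $r$ products, the terms are $\nu_1,\dots,\nu_r$ in some order.*

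For $p=3$, condition (2) reads $I_1+I_2+I_3\ge2r+2$, and on finite spaces the statement is Kruskal's [6]. The extension to $p$-way arrays is due to Sidiropoulos and Bro [14].

COROLLARY 2. *In the mixture (1), let $I_j$ be the Kruskal rank of $\mu_1^j,\dots,\mu_r^j$. Under condition (2), the parameters are identifiable up to label swapping.*

This contains Corollary 2 of [1], through which Kruskal's theorem enters that paper's applications to hidden Markov models and random graphs. We do not revisit the calculations specific to those two models.

**5. Generic identifiability for finite state spaces.** The main result is Theorem 4 of [1].

THEOREM 3. *Let $S_1,S_2,S_3$ be nonempty sets partitioning $\{1,\dots,p\}$, and put $\kappa_h=\prod_{j\in S_h}k_j$. If*

$$
\min(r,\kappa_1)+\min(r,\kappa_2)+\min(r,\kappa_3)\ge2r+2, \tag{3}
$$

*then generic parameters of $\mathcal M(r;k_1,\dots,k_p)$ are identifiable up to label swapping. The exceptional parameters lie in the zero set of a nonzero polynomial in the $\mu_i^j$ alone, so the conclusion also holds for each fixed choice of positive proportions.*

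In particular, logarithmically many variables suffice. The case $\kappa=2$ below is that of Bernoulli mixtures.

COROLLARY 4. *If $\kappa\ge2$ and $p\ge2\lceil\log_\kappa r\rceil+1$, then generic parameters of the $p$-variable model $\mathcal M(r;\kappa,\dots,\kappa)$ are identifiable up to label swapping.*

**6. Nonparametric mixtures.** On general spaces, an explicit independence condition takes the place of genericity.

THEOREM 5. *Let $p\ge3$, and suppose that $\mu_1^j,\dots,\mu_r^j$ are linearly independent for each $j$. Then the parameters of (1) are identifiable up to label swapping.*

The choices $\mathcal X_j=\mathbb R$ and $\mathcal X_j=\mathbb R^{b_j}$ give Theorems 8 and 9 of [1], respectively. Absolute continuity is not required.

**7. Proofs.**

PROOF OF THEOREM 1. We begin with the exchange argument. Vectors in $\mathbb R^n$ are multiplied and inverted entrywise, and $\mathbf 1=(1,\dots,1)$.

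LEMMA 6. *Let $n\ge2$, and let $w\in\mathbb R^n$ satisfy $\sum_{i\in T}w_i\ne0$ for every nonempty proper subset $T$ of $\{1,\dots,n\}$. Let $A_1,\dots,A_p$ be subspaces of $\mathbb R^n$, each containing $\mathbf 1$, such that*

$$
\sum_{i=1}^n w_i\,a_1(i)\cdots a_p(i)=0\qquad\text{for all }a_1\in A_1,\dots,a_p\in A_p. \tag{4}
$$

*Then $\sum_j(\dim A_j-1)\le n-2$.*

PROOF. The conclusion concerns only the total $\sum_j\dim A_j$. Among all tuples of subspaces that satisfy the hypotheses and have this total, we may therefore choose one with $\dim A_1$ as large as possible.

Fix $j\ge2$, and let $a\in A_1$ have no zero entry. Consider replacing $A_1$ and $A_j$ by

$$
A_1'=A_1+aA_j,\qquad A_j'=A_j\cap a^{-1}A_1 .
$$

Both spaces contain $\mathbf 1$. The total dimension is unchanged, because $A_1'$ and $aA_j'$ are the sum and the intersection of $A_1$ and $aA_j$. Condition (4) also persists: for $x\in A_1$, $y\in A_j$ and $z\in A_j'$,

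$$
(x+ay)z=xz+(az)y,
$$

and each term on the right is an element of $A_1$ times an element of $A_j$. Maximality now gives $A_1'=A_1$, that is,

$$
aA_j\subseteq A_1. \tag{5}
$$

We claim that every $b\in A_j$ is constant. After adding a multiple of $\mathbf 1$, we may assume that $b$ has no zero entry. Applying (5) successively with $a=\mathbf 1,b,b^2,\dots$ shows that $A_1$ contains every polynomial in $b$. By Lagrange interpolation, it contains the indicator vector of the nonempty set $T=\{i:b(i)=b(1)\}$. But (4), with $a_2=\cdots=a_p=\mathbf 1$, says that $A_1\subseteq w^\perp$. Hence $\sum_{i\in T}w_i=0$, so $T=\{1,\dots,n\}$, as claimed.

Thus $\dim A_j=1$ for every $j\ge2$, while $\dim A_1\le\dim w^\perp=n-1$. □

Call a nonempty vanishing sum *minimal* if none of its nonempty proper subsums vanishes. Since products are nonzero, a minimal vanishing sum of products has at least two terms.

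LEMMA 7. *Let $\nu_1+\cdots+\nu_n=0$ be a minimal vanishing sum of products, and let $d_j=\dim\operatorname{span}\{\nu_1^j,\dots,\nu_n^j\}$. Then $\sum_j(d_j-1)\le n-2$.*

PROOF. For a tuple $f=(f_1,\dots,f_p)$ of bounded measurable functions and a finite signed measure $\sigma$ on the product space, write $\sigma(f)=\int f_1(x_1)\cdots f_p(x_p)\,d\sigma$. In particular $\nu_i(f)=\prod_j\nu_i^j(f_j)$, where $\nu_i^j(f_j)=\int f_j\,d\nu_i^j$.

For each nonempty proper subset $T$ of $\{1,\dots,n\}$, the measure $\sigma_T=\sum_{i\in T}\nu_i$ is nonzero on some rectangle. Hence $\sigma_T(f^T)\ne0$ for some tuple $f^T$. Put $f=\sum_Tu_Tf^T$, with real coefficients $u_T$. Each $\sigma_T(f)$ is a polynomial in these coefficients, and it is nonzero when $u_T=1$ and the others are 0. We may therefore fix the coefficients so that every $\sigma_T(f)$ is nonzero.

The numbers $w_i=\nu_i(f)$ then satisfy the hypothesis of Lemma 6. In particular $w_i\ne0$, so all the $\nu_i^j(f_j)$ are nonzero, and we can define

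$$
A_j=\left\{\left(\frac{\nu_i^j(g)}{\nu_i^j(f_j)}\right)_{1\le i\le n}:\ g\text{ bounded and measurable on }\mathcal X_j\right\}.
$$

Taking $g=f_j$ shows that $\mathbf 1\in A_j$. Also $\dim A_j=d_j$: the denominators only rescale coordinates, and without them the orthogonal complement is the space of linear relations among $\nu_1^j,\dots,\nu_n^j$. Finally, if $a_j\in A_j$ comes from $g_j$, then

$$
\sum_iw_i\,a_1(i)\cdots a_p(i)=\sum_i\nu_i(g_1,\dots,g_p)=0.
$$

Lemma 6 gives the result. □

We return to the theorem. Since $I_j\le r$, condition (2) forces $r\ge2$. Suppose that $\nu_1+\cdots+\nu_r=\nu_1'+\cdots+\nu_{r'}'$, where the $\nu_l'$ are products and $r'\le r$. Partition the list

$$
\nu_1,\dots,\nu_r,\,-\nu_1',\dots,-\nu_{r'}'
$$

into blocks, each forming a minimal vanishing sum. Consider a block with $s$ unprimed and $t$ primed terms. We claim that $t>s$ unless $s=t=1$.

For $s\le1$ this follows from $s+t\ge2$. For $s\ge2$, the $j$th factors of the block span a space of dimension at least $\min(I_j,s)$. Using Lemma 7, then the inequality $\min(x,y)\ge xy/(r-1)$ for $0\le x,y\le r-1$, and then (2), we obtain

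$$
s+t-2\ \ge\ \sum_j\min(I_j-1,\,s-1)\ \ge\ \frac{s-1}{r-1}\sum_j(I_j-1)\ >\ 2(s-1). \tag{6}
$$

This proves the claim. Over all blocks, however, the values of $t$ add up to $r'$ and those of $s$ add up to $r\ge r'$. So every block has $s=t=1$, and the blocks match each $\nu_i$ with an equal $\nu_l'$. □

REMARK 1. The same proof gives the more general uniqueness criterion of [10], Theorem 2. Its hypothesis is that any $s\ge2$ of the products have factor spans satisfying $\sum_j(d_j-1)\ge2s-1$. Lemma 7 then yields $t>s$ directly, in place of (6).

PROOF OF COROLLARY 2. Absorb $\pi_i$ into the first factor of the $i$th term of (1), which leaves the Kruskal ranks unchanged. Discard any terms of weight zero from a competing representation. By Theorem 1, the remaining terms are the measures $\pi_i\,\mu_i^1\otimes\cdots\otimes\mu_i^p$ in some order. The total mass of such a term is $\pi_i$, and its marginals divided by that mass are the $\mu_i^j$. □

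PROOF OF THEOREM 3. Regard $(X_j)_{j\in S_h}$ as one variable with $\kappa_h$ states. Its class-conditional laws $\bigotimes_{j\in S_h}\mu_i^j$ form the rows of an $r\times\kappa_h$ matrix $N_h$. Put $m_h=\min(r,\kappa_h)$. For each set $R$ of $m_h$ rows, let $D_{h,R}$ be the minor of $N_h$ on these rows and the first $m_h$ columns.

This minor is a polynomial in the coordinates of the $\mu_i^j$, and it is not identically zero. Indeed, a point mass at a joint state is a product of point masses. We may thus assign to the classes in $R$, in order, the point masses at the first $m_h$ joint states, and the submatrix becomes the identity.

Hence $D=\prod_{h,R}D_{h,R}$ is a nonzero polynomial that does not involve the proportions. Wherever $D\ne0$, the rows of $N_h$ have Kruskal rank $m_h$ for $h=1,2,3$. By (3), Corollary 2 applies to the three grouped variables. It determines the proportions and the rows of $N_1,N_2,N_3$ up to one common permutation. The $\mu_i^j$ are the marginals of those rows. □

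PROOF OF COROLLARY 4. For $r=1$, the parameters are the marginals of $\mathbb P$. For $r\ge2$, place $\lceil\log_\kappa r\rceil$ variables in each of $S_1$ and $S_2$, and the rest in $S_3$. Then $\kappa_1,\kappa_2\ge r$ and $\kappa_3\ge2$, so (3) holds. □

PROOF OF THEOREM 5. The case $r=1$ is again settled by taking marginals. For $r\ge2$, every $I_j$ equals $r$, and $p(r-1)\ge3r-3\ge2r-1$. Corollary 2 applies. □
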